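\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,slashed}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\slashed D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\ba}{\mathbf a}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1.} }
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\arsinh}{arsinh}

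\begin{document}

\title[Real spectrum and resonances of Dirac operators]{Real spectrum and resonances of Dirac operators on perturbations of Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dirac operators, wave equation, microlocal analysis, non-self-adjoint operators}

\begin{abstract}
Let $P=-\D^2$, where $\D$ is the Dirac operator of a Lorentzian metric on $\R^n$, $n\geq3$. For small perturbations of Minkowski space we prove that $P$ has no non-real resonances. Under a Dini condition at infinity, $P$ is moreover similar to a self-adjoint operator with purely absolutely continuous spectrum $\R$. For decaying non-trapping perturbations of any size, the non-real spectrum is discrete and lies in a parabolic region. Examples show that the Dini condition and the parabola are optimal, and that real spectrum fails without smallness. These results strengthen, and in two respects correct, a theorem of Dang, Vasy and Wrochna.
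\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction and main results}
Although the Lorentzian wave operator is not elliptic, it has a good spectral theory on many spacetimes. It is essentially self-adjoint in the static case \cite{DS} and in the non-trapping asymptotically Minkowski case \cite{V,NT,JMS}. It obeys limiting absorption principles \cite{V,Ta,Mi}, and the residues of its complex powers are local invariants \cite{DW}. The spectral action \cite{CC}, however, is built from the Dirac operator $\D$, and the invariant Hermitian form on Lorentzian spinors is indefinite. For an auxiliary positive scalar product, $P=-\D^2$ is symmetric only up to a term of order one.

The spectrum of $P$ on perturbations of Minkowski space was studied by Dang--Vasy--Wrochna. Their main theorem \cite[Thm.~1.1]{DVW} states that the non-real spectrum consists at most of isolated points in a horizontal strip, called \emph{resonances}. They define complex powers of $P$ up to a finite rank ambiguity caused by the resonances, and compute their residues. Sadat Kyaee \cite{SK} has extended that computation to all dimensions and signatures. This leaves two questions: do resonances exist, and does $P$ have the functional calculus of a self-adjoint operator? We answer both.

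Let $n\geq3$ and $\eta=-dx_0^2+dx_1^2+\dots+dx_{n-1}^2$. Let $S^\ell$ be the Fr\'echet space of functions on $\R^n$ with $|\partial^\alpha f|\leq C_\alpha\jp x^{\ell-|\alpha|}$. We consider a Lorentzian metric $g$ on $\R^n$ with a global orthonormal frame $e_0,\dots,e_{n-1}$, and its Dirac operator twisted by a unitary connection $d-i\ba$ of fixed rank, with $\ba\in S^{-1}$. The untwisted case is $\ba=0$. We take $\gamma(X)^2=g(X,X)$, so that $P$ is the same operator as in \cite{DVW}, and $L^2$ refers to the positive scalar product determined by $e_0$. If $g-\eta$ is small in $S^0$, the frame is obtained from $(\partial_a)$ by the Gram--Schmidt process. This includes all small perturbations in the sense of scattering metrics.

\begin{theorem}[cf.~Theorems \ref{t:inv} and \ref{t:sim}]\label{main1}
For each $\nu\in(0,1]$ there is a neighborhood $\mathcal U$ of zero in $S^0\times S^{-1}$ such that the following holds when $(g-\eta,\ba)\in\mathcal U$.
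\begin{enumerate}
\item There are no resonances. For all $\lambda\in\C\setminus\R$ and $f\in H^\nu$, the equation $(P-\lambda)u=f$ has a unique solution $u=\cR(\lambda)f\in L^2$. The operator $\cR(\lambda):H^\nu\to L^2$ is holomorphic in $\lambda$, and
\begin{equation}\label{KY}
\sup_{\lambda\in\C\setminus\R}\big\|\jp x^{-1}\cR(\lambda)\jp x^{-1}\big\|_{L^2\to L^2}<\infty .
\end{equation}
\item Suppose in addition that
\begin{equation}\label{Dini}
|\partial g(x)|\leq\omega(\jp x)\quad\text{for some non-increasing }\omega\text{ with }\int_1^\infty\omega(r)\,dr<\infty .
\end{equation}
Then the closure of $P$ on test sections has domain $\{u\in L^2: Pu\in L^2\}$, and its spectrum is $\R$. It equals $S^{-1}HS$, where $S$ is bounded and boundedly invertible, and $H$ is self-adjoint with purely absolutely continuous spectrum.
\end{enumerate}
\end{theorem}

Condition \eqref{Dini} holds if $g-\eta\in S^{-\delta}$ for some $\delta>0$, and $\mathcal U$ does not depend on $\omega$. In case (2), $F(P)$ is defined for every bounded Borel function $F$, with $\|F(P)\|\leq C\|F\|_\infty$. In particular the ambiguity in the complex powers disappears.

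For large perturbations, we call $g$ \emph{asymptotically Minkowski} if $e_a-\partial_a\in S^{-\delta}$ for all $a$ and some $\delta>0$. A non-constant maximal geodesic is \emph{trapped} if it stays bounded in at least one direction.

\begin{theorem}[cf.~Theorem \ref{t:large}]\label{main2}
Let $g$ be asymptotically Minkowski with no trapped null geodesics, and let $\ba\in S^{-1}$. Then the closure of $P$ has domain $\{u\in L^2:Pu\in L^2\}$. Its spectrum is the union of $\R$ and of a discrete subset of $\C\setminus\R$. The latter consists of eigenvalues of finite algebraic multiplicity, with Schwartz generalized eigenfunctions. For some $C$, the resolvent exists and satisfies
\[
\|(P-\lambda)^{-1}\|\leq C|\Im\lambda|^{-1}\qquad\text{if }|\Im\lambda|\geq C\jp\lambda^{1/2}.
\]
If no geodesic is trapped, the same holds for all non-real $\lambda$ with $|\lambda|\geq C$.
\end{theorem}

One would like the spectrum to be real for every non-trapping perturbation. This is false, and the two theorems are sharp in the following sense.

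\begin{theorem}\label{main3} Let $n\geq 3$.
\begin{enumerate}
\item Let $\omega>0$ be non-increasing with $\int_1^\infty\omega=\infty$. Arbitrarily close to $\eta$ in $S^0$ there is a conformally flat metric with $|\partial g|\leq\omega(\jp x)$ such that, for $\ba=0$, every closed extension of $P$ has spectrum $\C$. The spectrum is $\C$ in particular for $g=(1+\epsilon x_2/\jp x)^2\eta$, $0<\epsilon<1$.
\item For $g=\eta$ and any $\delta>0$, there are compactly supported $\mathrm{SU}(2)$ connections, arbitrarily small in $S^{-1+\delta}$, for which $P$ has a non-real eigenvalue.
\item There are $\mu>0$ and a globally hyperbolic metric, equal to $\eta$ outside a compact set and with no trapped null geodesics, such that for $\ba=0$ the operator $P$ has eigenvalues
\[
\lambda_k=k^2+(n-2+i\mu)k+o(k),\qquad k\in\mathbb N+\tfrac12,\ k\to\infty .
\]
\end{enumerate}
\end{theorem}

The explicit metrics in (1), for small $\epsilon$, and the metric in (3) satisfy respectively the second and the first alternative of \cite[Def.~5.3]{DVW}. Thus \cite[Thm.~1.1]{DVW}, as stated in the version of December 2024, needs two corrections. The assertion on the $L^2$ spectrum requires decay of the perturbation. For large perturbations the strip must be replaced by a parabola.

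\subsection{Idea of proofs, remarks}
For the scalar operator $D_jg^{jk}D_k$, assumed essentially self-adjoint, \eqref{KY} is due to Mizutani \cite{Mi}. He applies Mourre's method to a regularization of the generator $A$ of the flow $(x_0,x')\mapsto(e^{-s}x_0,e^sx')$. We use the same flow. Here $P-P^*$ has the critical size $|\xi|/\jp x$, and to dominate it we take a commutant which behaves like $|A|^{\mp2\sigma}$ as $A\to\pm\infty$. This gives a radial estimate in the spirit of \cite{Me,V}, but with no error term. For functions of a conjugate operator as commutants, see e.g.\ \cite{Ge}.

The weights are then removed using Doi's escape function \cite{Doi}, which was applied to non-elliptic operators in \cite{KPRV}. We quantize it on dyadic annuli so that the error is exactly the quantity controlled by \eqref{KY}. The passage from smoothing estimates to similarity is an idea of Kato \cite{Ka}.

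The first example rests on unbounded parallel transport of spinors along null geodesics. It is an analogue of the Takeuchi--Mizohata obstruction \cite{Miz}. In the third, a closed spacelike geodesic has a boost as its holonomy. The second and third examples use a quadratic model at a critical point, as in \cite{Sj}, and pass from quasimodes to eigenvalues by the maximum principle, as in \cite{TZ}.

Two points in \cite{DVW} are relevant to the discrepancy. The proof of Theorem 3.3 there takes the orders $k=0$ and $s>\frac12$ at the sources, whereas the threshold condition is $k-s>-\frac12$. Also, the semi-classical estimates cover sectors rather than half-planes. Sectors suffice for defining complex powers, and Theorem \ref{main2} supplies the required bound in the asymptotically Minkowski case. We do not treat $n=2$, where Hardy's inequality fails, or scattering manifolds other than $\R^n$.

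\subsection{Plan of the paper}
Section \ref{s2} constructs the commutants, and Section \ref{s3} proves resolvent estimates for general systems. Section \ref{s4} specializes to Dirac operators and gives the first example. The other two examples are in Section \ref{s5}.

\section{Weights and escape functions}\label{s2}

\subsection{Notation}
Functions take values in $\C^N$, the $L^2$ product $(\cdot,\cdot)$ is linear in its first argument, $D=-i\partial$, and $\rho=\jp x^{-1}$. We write $\Psi^{m,\ell}$ for the scattering pseudo-differential operators \cite{Me}, whose symbols obey $|\partial_x^\alpha\partial_\xi^\beta a|\leq C_{\alpha\beta}\jp x^{\ell-|\alpha|}\jp\xi^{m-|\beta|}$. The space $H^{s,\ell}$ has norm $\|u\|_{s,\ell}=\|\jp x^\ell\jp D^su\|$. We use the sharp G\aa rding inequality for systems \cite[Thm.~18.6.14]{H}.

Let $P_0=\eta^{jk}D_jD_k$. In Sections \ref{s2} and \ref{s3} we consider operators
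\begin{equation}\label{form}
P=D_jg^{jk}D_k+b^jD_j+c,\qquad g^{jk}\in S^0,\quad b^j\in\Psi^{0,-1},\quad c\in\Psi^{0,-2},
\end{equation}
where $p=g^{jk}\xi_j\xi_k$ is real, scalar, indefinite and uniformly non-degenerate. We say that $P$ is \emph{close to $P_0$} if $(g^{jk}-\eta^{jk},b^j,c)$ is small in these spaces. The formal adjoint $P^*$, and $\jp D^sP\jp D^{-s}$ for $|s|\leq5$, again have the form \eqref{form}, and they are close to $P_0$ if $P$ is. All arguments apply to $-P$, with $\eta$ replaced by $-\eta$, so it suffices to prove estimates for $\Im\lambda\geq0$.

Every real $\lambda$ is an approximate eigenvalue of $P$. Indeed, choose points $z_j\to\infty$ along which $g$ converges, and $\xi$ with $p(z_j,\xi)\to\lambda$. For $0\neq\phi\in C_c^\infty$, the functions $e^{ix\cdot\xi}\phi(|z_j|^{-1/2}(x-z_j))$ form a Weyl sequence after normalization.

\subsection{Calculus of weights}
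Let $e^{isA}$ be a unitary group of dilations on $L^2$, and fix $M\geq1$. A Hilbert space $\cG$ of distributions is \emph{admissible} if $e^{isA}$ acts on it as a $C_0$-group of norm at most $Me^{M|s|}$. Its dual $\cG^*$ for the $L^2$ pairing is then admissible too. By a theorem of Boyadzhiev--deLaubenfels \cite{BdL}, bounded holomorphic functions on the strip $|\Im z|<2M$ satisfy
\begin{equation}\label{Hinf}
\|\varphi(A)\|_{\cG\to\cG}\leq C_M\sup_{|\Im z|<2M}|\varphi(z)|.
\end{equation}
Polynomially bounded holomorphic functions of $A$ act on the smooth vectors of the group, and identities below are first understood there.

A bounded operator $T$ between admissible spaces is \emph{smooth} if all the iterated commutators $T_j=\ad_A^jT$ are bounded, where $\ad_AT=[A,T]$. We put $|T|_m=\sum_{j=1}^m\|T_j\|$. For $\sigma\geq0$ and $R\geq8M$, let
\[
\Lambda=(R^2+A^2)^{1/2},\qquad W=\exp\big(-\sigma\arsinh(A/R)\big).
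\]

\begin{lemma}\label{l:weight}
There are $m$ and $C_\sigma$, depending only on $\sigma$ and $M$, such that for smooth $T$,
\begin{align}
\|\Lambda^{\mp1/2}WTW^{-1}\Lambda^{\pm1/2}-T\|&\leq C_\sigma R^{-1}|T|_m,\label{w1}\\
\|\Lambda^{1/2}(WTW^{-1}-T)\Lambda^{1/2}+\sigma[A,T]\|&\leq C_\sigma R^{-1}|T|_m.\label{w2}
\end{align}
\end{lemma}

\begin{proof}
Put $B=A/R$ and $\varphi(z)=e^{-\sigma\arsinh z}(1+z^2)^\kappa$, with $\kappa\in\{0,\pm\frac14\}$. On $\Sigma=\{|\Im z|\leq\frac12(1+|\Re z|)\}$ we have $|\varphi^{\pm1}|\leq C\jp z^{\sigma+1}$ and $|\varphi^{(j)}/\varphi|\leq C_j\jp z^{-j}$. Iterate the identity $[(z-B)^{-1},T]=(z-B)^{-1}[B,T](z-B)^{-1}$ in Cauchy's formula. For an integer $l>2\sigma+4$ this gives
\[
\varphi(B)T=\sum_{j<l}\frac{R^{-j}}{j!}T_j\varphi^{(j)}(B)+\frac{R^{-l}}{2\pi i}\int_{\partial\Sigma}\varphi(z)(z-B)^{-1}T_l(z-B)^{-l}\,dz .
\]
To justify it, replace $\varphi$ by $(1+\epsilon^2z^2)^{-l}\varphi$ and let $\epsilon\to0$.

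For $z\in\partial\Sigma$, \eqref{Hinf} gives $\|(z-B)^{-1}\|\leq C$ and
\[
\|(z-B)^{-l}\varphi(B)^{-1}(1+B^2)^{1/2}\|\leq C\jp z^{\sigma+2-l}.
\]
Consequently, with $\psi=(1+z^2)^{1/2}\varphi'/\varphi$,
\[
\big(\varphi(B)T\varphi(B)^{-1}-T\big)\Lambda=T_1\psi(B)+E(T),\qquad\|E(T)\|\leq C_\sigma R^{-1}|T|_l .
\]
Since $\|\Lambda^{-1}\|\leq C/R$, the cases $\kappa=\pm\frac14$ give \eqref{w1}. For $\kappa=0$ we have $\psi=-\sigma$. The right side is then smooth, with commutators $-\sigma T_{j+1}+E(T_j)$. Applying to it \eqref{w1} with $W=1$ gives \eqref{w2}.
\end{proof}

For terms which are not symmetric we will combine \eqref{w1} with the identity
\begin{equation}\label{w3}
\Lambda^{1/2}WTW^{-1}\Lambda^{1/2}=\Lambda(A+iR)^{-1}\cdot\Lambda^{-1/2}W(AT+iRT)W^{-1}\Lambda^{1/2}.
\end{equation}
By \eqref{Hinf}, the factor $\Lambda(A+iR)^{-1}$ is bounded uniformly in $R$.

\subsection{Escape functions}
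Let $\dot S^\ell$ consist of the real functions of $(x,\xi)$, $\xi\neq0$, which are homogeneous of degree zero in $\xi$ and satisfy $|\partial_x^\alpha\partial_\xi^\beta\tau|\leq C_{\alpha\beta}\jp x^{\ell-|\alpha|}$ on $|\xi|=1$. We write $H_p$ for the Hamilton vector field. The next two lemmas follow Doi \cite{Doi}.

\begin{lemma}\label{l:doi}
Let $\tau\in\dot S^1$ and let $\omega$ be non-increasing and integrable on $(0,\infty)$. There is $q\in\dot S^0$ such that $H_pq\geq\omega(\jp x)|\xi|$ wherever $H_p\tau\geq|\xi|$.
\end{lemma}

\begin{proof}
Let $\hat\tau=\rho\tau$, so $|\hat\tau|\leq C_0$. Take $0\leq\phi\in C_c^\infty((0,1/C_0))$ of integral one, and set $\Phi(r)=\int_0^r\!\int\omega(r's)\phi(s)\,ds\,dr'$. All $(r\partial_r)^j\Phi$ are bounded, and $\Phi'(|\tau|)\geq\omega(\jp x)$.

At the points under consideration, $H_p\hat\tau\geq(1-C|\hat\tau|)\rho|\xi|$. For small $c_0>0$ this is at least $\frac12\rho|\xi|$ when $|\hat\tau|\leq2c_0$. Choose smooth odd non-decreasing functions $\psi_0,\psi_1$, constant on $[2c_0,\infty)$, such that $\psi_0'>0$ on $[-c_0,c_0]$, $\psi_1=0$ near $0$, and $\psi_1=1$ on $[c_0,\infty)$. Then $q=\psi_0(\hat\tau)+\psi_1(\hat\tau)\Phi(|\tau|)$ lies in $\dot S^0$, and
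\[
H_pq=(\psi_0'+\psi_1'\Phi)H_p\hat\tau+|\psi_1|\,\Phi'(|\tau|)H_p\tau .
\]
Both terms are non-negative. Since $r\omega(r)$ is bounded, a multiple of $q$ has the required property.
\end{proof}

\begin{lemma}\label{l:esc}
Suppose $g^{jk}-\eta^{jk}\in S^{-\delta}$, $\delta>0$. Let $\Gamma$ be either $\{p=0,\ \xi\neq0\}$ or $\{\xi\neq0\}$, and suppose that no geodesic with data in $\Gamma$ is trapped. Then there is $\tau\in\dot S^1$ with $H_p\tau\geq2|\xi|$ on $\Gamma$.
\end{lemma}

\begin{proof}
The function $\tau_0=|\xi|^{-1}H_p|x|^2$ satisfies $H_p\tau_0\geq|\xi|$ for $|x|\geq r_0$, if $r_0$ is large. Hence the open sets $\{|x|>r,\ \tau_0>0\}$, $r\geq r_0$, are forward invariant. Let $\chi_0\in C_c^\infty$ be radial, non-increasing and equal to one on $|x|\leq r_0$. Then $H_p((1-\chi_0)\tau_0)\geq(1-\chi_0)|\xi|$.

Let $-\tau_1$ be the integral of $\chi_0|\xi|$ along the forward trajectory. Trajectories starting near a given point of $\Gamma$ enter one of the above sets, with $r$ large, in bounded time. So $\tau_1$ is smooth and homogeneous of degree zero near $\Gamma$, and $H_p\tau_1=\chi_0|\xi|$. Cut it off outside a conic neighborhood of $\Gamma$, and take $\chi_1\in C_c^\infty(\R^n)$ equal to one near $\supp\chi_0$. Then $\tau=K(1-\chi_0)\tau_0+2\chi_1\tau_1$ works for large $K$.
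\end{proof}

\section{Resolvent estimates}\label{s3}

\subsection{Absence of resonances}

\begin{proposition}\label{p:key}
Let $0<\sigma\leq\frac12$. If $P$ is sufficiently close to $P_0$, then for all $u\in\cS$, $\lambda\in\C$ and $|s|\leq5$,
\begin{align}
\|u\|_{0,-1}&\leq C\|(P-\lambda)u\|_{0,1},\label{k1}\\
|\Im\lambda|\,\|u\|_{s-\sigma,-\sigma}&\leq C\|(P-\lambda)u\|_{s+\sigma,\sigma}.\label{k2}
\end{align}
\end{proposition}

\begin{proof}
Take $A=\frac12\eta^{jk}(x_jD_k+D_kx_j)$, so that $[A,P_0]=2i|D|^2$. The completion $\cG$ of $\cS$ in the norm $\|\nabla u\|$ is admissible. By Hardy's inequality, $\rho:\cG\to L^2$ is bounded.

Consider sums of operators $Z E Z'$ with $Z,Z'\in\{D_0,\dots,D_{n-1},\rho\}$ and $E\in\Psi^{0,0}$. This class is stable under $\ad_A$, so its elements are smooth from $\cG$ to $\cG^*$. It contains $P-P_0$ and $\Im P=(P-P^*)/2i$. It also contains $A\Im P$, because $\Im P\in\sum_j\Psi^{0,-1}D_j+\Psi^{0,-2}$ and $A-\eta^{jk}D_kx_j$ is a constant. In all three cases the coefficients $E$ are small when $P$ is close to $P_0$.

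Let $\Im\lambda\geq0$, $f=(P-\lambda)u$, $v=Wu$ and $\tilde v=\Lambda^{-1/2}v$. Then
\[
\Im(Wf,v)+\Im\lambda\|v\|^2=\Im\big(\Lambda^{1/2}(WPW^{-1}-P)\Lambda^{1/2}\tilde v,\tilde v\big)+\big(\Lambda^{1/2}(\Im P)\Lambda^{1/2}\tilde v,\tilde v\big).
\]
By \eqref{w2} we can fix $R$ so large that for $P=P_0$ the right side is at most $-\frac32\sigma\|\nabla\tilde v\|^2$. For $P$ close to $P_0$ it changes by at most $\frac12\sigma\|\nabla\tilde v\|^2$. This follows from \eqref{w2} for the first term, and from \eqref{w3} and \eqref{w1} with $W=1$ for the second. Thus
\begin{equation}\label{k3}
\sigma\|\nabla\tilde v\|^2+\Im\lambda\|Wu\|^2\leq|(Wf,Wu)|.
\end{equation}

The operator $\rho(A+iR):\cG\to L^2$ is bounded. Since $\sigma\leq\frac12$, the operators $(A+iR)^{-1}W^{\pm1}\Lambda^{1/2}$ are bounded on $\cG$ by \eqref{Hinf}. Therefore $\|\rho u\|+\|\rho W^2u\|\leq C\|\nabla\tilde v\|$, and \eqref{k3} implies \eqref{k1}.

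Next, $W^{\pm1}\leq C\jp A^\sigma$. By interpolation and duality, $\jp A^\sigma$ maps $H^{\sigma,\sigma}$ to $L^2$ and $L^2$ to $H^{-\sigma,-\sigma}$. So \eqref{k3} gives \eqref{k2} for $s=0$. For other $s$, apply this to $\jp D^sP\jp D^{-s}$.
\end{proof}

For non-real $\lambda$, regularity can be exchanged for decay. No smallness is needed here.

\begin{lemma}\label{l:decay}
Let $\Im\lambda\neq0$ and $0<\kappa\leq1$. If $u\in H^{s+\kappa,\ell-\kappa}$ and $f=(P-\lambda)u\in H^{s,\ell}$, then $u\in H^{s,\ell}$. Locally uniformly in $\lambda$, we have $\|u\|_{s,\ell}\leq C(\|f\|_{s,\ell}+\|u\|_{s+\kappa,\ell-\kappa})$.
\end{lemma}

\begin{proof}
We use only that $P\in\Psi^{2,0}$ has real scalar principal symbol, so by conjugation we may take $s=\ell=0$. For $w\in H^2$, the imaginary part of $((P-\lambda)w,w)$ gives
\[
|\Im\lambda|\|w\|\leq\|(P-\lambda)w\|+C\|w\|_{1,-1}.
\]
If $\kappa=1$, apply this to $w=J_hu$, where $J_h=\jp{hx}^{-1}\jp{hD}^{-1}$. As $[P,J_h]$ is bounded in $\Psi^{1,-1}$, we can let $h\to0$.

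For $\kappa<1$, let $X=\Op\chi(\jp\xi/\jp x)$ with $\chi\in C_c^\infty(\R)$ equal to one near zero. Then $X\in\Psi^{0,0}\cap\Psi^{\kappa-1,1-\kappa}$, while $1-X$ and $[P,X]$ lie in $\Psi^{\kappa,-\kappa}$. Hence $(1-X)u\in L^2$, and the first case applies to $Xu$.
\end{proof}

\begin{theorem}\label{t:inv}
Let $\nu\in(0,1]$. If $P$ is sufficiently close to $P_0$, the conclusions of Theorem \ref{main1}(1) hold.
\end{theorem}

\begin{proof}
Take $\sigma=\nu/5$. If $u\in L^2$ and $(P-\lambda)u=0$, then $u\in H^{-1,1}$ by Lemma \ref{l:decay}. Estimate \eqref{k2} with $s=-4$ extends to this space by density, so $u=0$.

Let $0\leq t\leq4$. Apply \eqref{k2} to $P^*$ with $s=-t-2\sigma$, and then Lemma \ref{l:decay} with $\kappa=2\sigma$. This gives
\[
\|v\|_{-t-5\sigma,\sigma}\leq C\|(P^*-\bar\lambda)v\|_{-t-\sigma,\sigma},\qquad v\in\cS .
\]
By the Hahn--Banach theorem, $(P-\lambda)u=f\in H^{t+\nu}$ has a solution $u\in H^{t+\sigma,-\sigma}$. By Lemma \ref{l:decay}, $u\in H^t$. Thus $\cR(\lambda):H^{t+\nu}\to H^t$ is bounded, locally uniformly in $\lambda$.

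Uniqueness yields the resolvent identity on $\cS$. So $\cR(\lambda)f$ is holomorphic for $f\in\cS$, and by density for $f\in H^\nu$. Finally, if $f\in\cS$ then $\cR(\lambda)f\in H^{3,1}$ by Lemma \ref{l:decay}. Estimate \eqref{k1} extends to this space and gives \eqref{KY}.
\end{proof}

\subsection{Similarity to a self-adjoint operator}

\begin{theorem}\label{t:sim}
Let $P$ be a differential operator sufficiently close to $P_0$. Suppose $|b^j-b^{j*}|\leq\omega(\jp x)$ with $\omega$ non-increasing and integrable. Then the conclusions of Theorem \ref{main1}(2) hold. The required closeness does not depend on $\omega$.
\end{theorem}

\begin{proof}
Each step below applies to all four operators $\pm P$, $\pm P^*$.

\step1 We construct a bounded operator $Q\geq1$ such that $\rho Q\rho^{-1}$ is bounded and
\begin{equation}\label{energy}
\Im(Pu,Qu)\leq C\|\rho u\|^2,\qquad u\in\cS .
\end{equation}
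The function $\tau=\eta^{jk}x_j\xi_k/|\xi|$ satisfies $H_p\tau=2|\xi|$ for $P=P_0$, so $H_p\tau\geq|\xi|$ for $P$ close to $P_0$. Take $q$ from Lemma \ref{l:doi}, and put $a=2e^{K(\sup q-q)}\geq2$. For large $K$,
\begin{equation}\label{sym}
H_pa-ia(b^j-b^{j*})\xi_j\leq0 .
\end{equation}

Let $\sum_{l\geq0}\chi_l^2=1$ be a dyadic partition with $\chi_l=\chi(2^{-l}\jp x)$. Let $\tilde\chi_l$ be similar cutoffs equal to one on $\supp\chi_l$. Let $\vartheta(\xi)$ vanish near zero and equal one for $|\xi|\geq1$. Set
\[
Q=1+\sum_lE_l^*E_l,\qquad E_l=\Op\big(\chi_l(x)\vartheta(2^l\xi)(a-1)^{1/2}\big)\tilde\chi_l .
\]
The kernel of $Q$ is supported where $\jp x\asymp\jp{x'}$. Restrict to $\jp x\asymp2^l$ and substitute $x=2^ly$. Then $Q$ and $4^lP$ are bounded, uniformly in $l$, in the standard classes $\Psi^0$ and $\Psi^2$, and $Q$ has principal symbol $a$. In particular $Q$ and $\rho Q\rho^{-1}$ are bounded.

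The operator $T=-i(QP-P^*Q)$ has the principal symbol in \eqref{sym}, and $4^lT$ is bounded in $\Psi^1$ after the same substitution. Write
\[
(Tu,u)=\sum_l(T\chi_lu,\chi_lu)+\sum_l([\chi_l,T]u,\chi_lu).
\]
By the sharp G\aa rding inequality and $L^2$ boundedness, the real part of each $l$-th term is at most $C4^{-l}\|u\|^2_{L^2(\jp x\asymp2^l)}$. Summing gives \eqref{energy}.

\step2 Let $P$ now denote the closure. By \eqref{energy}, $-iP-C$ is dissipative for the scalar product $(Q\,\cdot,\cdot)$. For non-real $\lambda$, the range of $P-\lambda$ is dense, because $P^*-\bar\lambda$ is injective on $L^2$ by Theorem \ref{t:inv}. The Lumer--Phillips theorem, applied to $\pm P$, gives a $C_0$-group $e^{-itP}$.

For large $\Im\lambda$, the operator $P-\lambda$ is onto from the domain of the closure and injective on the maximal domain. So the two domains agree, and $(e^{-itP})^*=e^{itP^*}$. By \eqref{energy}, classical solutions of $\partial_tu=-iPu+\rho F$ satisfy
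\begin{equation}\label{en2}
\|u(t)\|^2\leq C\|u(0)\|^2+C\int_0^t\big(\|\rho u(s)\|^2+\|F(s)\|^2\big)ds,\qquad t\geq0 .
\end{equation}

\step3 Take $u(0)=0$ and $F\in C_c^\infty((0,\infty);\cS)$. For large $\Im\lambda$, the transform $\hat u(\lambda)=\int_0^\infty e^{i\lambda t}u\,dt$ satisfies $\rho\hat u=-i\rho\cR(\lambda)\rho\hat F$. By Theorem \ref{t:inv}, $\rho\cR(\lambda)\rho$ is bounded and holomorphic in the upper half-plane. The Paley--Wiener theorem gives $\|\rho u\|_{L^2_tL^2_x}\leq C\|F\|_{L^2_tL^2_x}$. Now \eqref{en2} gives
\[
\Big\|\int_0^te^{-i(t-s)P}\rho F(s)\,ds\Big\|\leq C\|F\|_{L^2_tL^2_x}\qquad\text{uniformly in }t\geq0 .
\]
The dual of this estimate for $-P^*$ is
\begin{equation}\label{smooth}
\int_0^\infty\|\rho e^{-itP}u_0\|^2dt\leq C\|u_0\|^2 .
\end{equation}
Using \eqref{en2} again, now with $F=0$, we find that $e^{-itP}$ is uniformly bounded for $t\geq0$. The same holds for $t\leq0$.

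By Sz.-Nagy's theorem \cite{SN}, a uniformly bounded $C_0$-group on a Hilbert space is similar to a unitary group. So $P=S^{-1}HS$ with $H$ self-adjoint. By \eqref{smooth} for $\pm P$, the function $t\mapsto(e^{-itH}v,v)$ is square integrable for $v$ in the dense range of $(S^{-1})^*\rho$. Hence $H$ is purely absolutely continuous. The Weyl sequences of Section \ref{s2} show that its spectrum is $\R$.
\end{proof}

\begin{remark}
If moreover $P-P_0\in\Psi^{2,-1-\delta}$ with $\delta>0$, then $P$ is similar to $P_0$ itself. Indeed, Cook's method gives the strong limit of $Se^{itP}e^{-itP_0}$, which is bounded below and intertwines $P_0$ with $H$. By polar decomposition, $P_0$ is unitarily equivalent to a part of $H$. As $P_0$ has Lebesgue spectrum $\R$ of infinite multiplicity and $H$ is absolutely continuous, the two are unitarily equivalent.
\end{remark}

\subsection{Fredholm estimates for large perturbations}

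\begin{theorem}\label{t:large}
Suppose $g^{jk}-\eta^{jk}\in S^{-\delta}$ and $P-P^*\in\Psi^{1,-1-\delta}$ with $0<\delta\leq1$, and that no null geodesic is trapped. Then the conclusions of Theorem \ref{main2} hold. For $f\in\cS$, the function $(P-\lambda)^{-1}f$ is holomorphic on the resolvent set with values in $\cS$.
\end{theorem}

\begin{proof}
\step1 Take $\tau$ from Lemma \ref{l:esc}, and $q$ from Lemma \ref{l:doi} with $\omega(r)=\min(1,r^{-1-\delta})$. By uniform continuity in $\xi/|\xi|$, we have $H_p\tau\geq|\xi|$ on $\{|p|\leq2c_0|\xi|^2\}$ for some $c_0>0$. Let $a=e^{-K\vartheta(\xi)q}$, with $\vartheta$ as above. Choose a positive definite scalar $Q\in\Psi^{0,0}$ with principal symbol $a$.

For large $K$, the principal symbol of $-i(QP-P^*Q)\in\Psi^{1,-1}$ is at most a negative multiple of $\jp x^{-1-\delta}\jp\xi$ on $\{|p|\leq2c_0|\xi|^2,\ |\xi|\geq1\}$. Let $\Theta\in\Psi^{0,0}$ have a real symbol which equals one off this set and is supported in $\{|p|\geq c_0|\xi|^2\}\cup\{|\xi|\leq2\}$. For $u\in H^2$, $\Im\lambda\geq0$ and $f=(P-\lambda)u$, the sharp G\aa rding inequality gives
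\begin{equation}\label{F1}
\Im\lambda\|u\|^2+\|u\|^2_{1/2,-1}\leq C\big(\|f\|\|u\|+\|\Theta u\|^2_{1/2,-1/2}+\|u\|_{0,-1}^2\big).
\end{equation}
By ellipticity, $\|\Theta u\|_{2,0}\leq C(\|f\|+\jp\lambda\|u\|)$. By interpolation,
\[
\|\Theta u\|^2_{1/2,-1/2}\leq C\|\Theta u\|_{2,0}^{1/2}\|u\|^{1/2}\|u\|_{0,-1}.
\]
Hence, for either sign of $\Im\lambda$,
\begin{equation}\label{F2}
|\Im\lambda|\|u\|^2+\|u\|_{1/2,-1}^2\leq C\|u\|\big(\|f\|+\jp\lambda^{1/2}\|u\|_{0,-1}\big).
\end{equation}
In particular $|\Im\lambda|\|u\|\leq C\|f\|$ outside a parabolic region. Also, locally uniformly in $\lambda\notin\R$,
\begin{equation}\label{F3}
\|u\|+\|u\|_{1/2,-1}\leq C(\|f\|+\|u\|_{0,-1}).
\end{equation}

\step2 Let $\lambda\notin\R$, $u\in L^2$ and $f=(P-\lambda)u\in\cS$. Fix $s>0$ and put $J=\jp D^s\jp{hD}^{-s-2}$, $0<h\leq1$. Since $J$ commutes with $P_0$ and $P-P_0\in\Psi^{2,-\delta}$, the family $JPJ^{-1}-P$ is bounded in $\Psi^{1,-1-\delta}$. So Step 1 applies to $JPJ^{-1}$ uniformly in $h$. Apply \eqref{F3} to $Ju\in H^2$, and use
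\[
\|Ju\|_{0,-1}\leq\epsilon\|Ju\|_{1/2,-1}+C_\epsilon\|u\|.
\]
Letting $h\to0$ gives $\|u\|_{s,0}\leq C(\|f\|_{s,0}+\|u\|)$. By Lemma \ref{l:decay}, $u\in\cS$, with bounds locally uniform in $\lambda$.

The same applies to $P^*$. Thus, outside a parabolic region, $P-\lambda$ and $P^*-\bar\lambda$ are injective on their maximal domains. There the closure of $P-\lambda$ has closed and dense range. So it is invertible, and it coincides with the maximal extension.

The embedding $L^2\cap H^{1/2,-1}\subset H^{0,-1}$ is compact. By \eqref{F3}, $P-\lambda$ is therefore semi-Fredholm for all $\lambda\notin\R$, and its index is zero by continuity. Analytic Fredholm theory, the regularity just proved, and the Weyl sequences of Section \ref{s2} give all assertions except the one for fully non-trapping metrics.

\step3 If no geodesic is trapped, \eqref{F1} holds with $\Theta=\chi(D)$, where $\chi=1$ for $|\xi|\leq1$ and $\chi=0$ for $|\xi|\geq2$. Put $X=\chi(D/L)$, $L\geq2$. Then
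\begin{gather*}
\|\Theta u\|_{1/2,-1/2}+\|u\|_{0,-1}\leq C\|Xu\|+CL^{-1/2}\|u\|_{1/2,-1},\\
|\lambda|\|Xu\|\leq C\|f\|+C_L\|Xu\|+C_L\|u\|_{0,-1}.
\end{gather*}
The second bound follows from $\lambda Xu=PXu-[P,X]u-Xf$. Fix $L$ large and then take $|\lambda|$ large. Estimate \eqref{F1} becomes $|\Im\lambda|\|u\|^2\leq C\|f\|\|u\|+C|\lambda|^{-2}\|f\|^2$. This implies $|\Im\lambda|\|u\|\leq C\|f\|$.
\end{proof}

\section{Dirac operators}\label{s4}

\subsection{Bochner--Lichnerowicz formula and proof of Theorems \ref{main1}--\ref{main2}}
The frame trivializes the twisted spinor bundle. The fiber scalar product becomes the standard one, the constant matrix $\gamma^0$ is anti-Hermitian, and $\gamma^1,\dots,\gamma^{n-1}$ are Hermitian. The connection is $\nabla_j=\partial_j+\Gamma_j-i\ba_j$, where $\Gamma_j$ is linear in the first derivatives of the frame.

By the Bochner--Lichnerowicz formula, $P=-|g|^{-1/2}\nabla_j|g|^{1/2}g^{jk}\nabla_k$ plus a curvature term of order zero. Multiplication by $|g|^{1/4}$ is unitary onto $L^2(dx)$, and it brings $P$ to the form \eqref{form} with
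\begin{equation}\label{b}
b^j=-2ig^{jk}(\Gamma_k-i\ba_k)\in S^{-1},\qquad b^j-b^{j*}=-2ig^{jk}(\Gamma_k+\Gamma_k^*),\qquad c\in S^{-2}.
\end{equation}
If $(g-\eta,\ba)$ is small in $S^0\times S^{-1}$, then $P$ is close to $P_0$ and $|b^j-b^{j*}|\leq C|\partial g|$. So Theorem \ref{main1} follows from Theorems \ref{t:inv} and \ref{t:sim}. If $g$ is asymptotically Minkowski, we may take $\delta\leq1$, and $\Gamma_j\in S^{-1-\delta}$. So Theorem \ref{main2} follows from Theorem \ref{t:large}.\qed

\subsection{Slow decay and proof of Theorem \ref{main3}(1)}
The function $\omega_1=\min(\omega,1/r)$ is not integrable at infinity, by Cauchy's condensation test. Put $\kappa(r)=\int\omega_1(rs)\phi(s)\,ds$, where $0\leq\phi\in C_c^\infty((1,2))$ has integral one. Then $\int_1^\infty\kappa=\infty$, $\kappa\leq1/r$ and $|(r\partial_r)^j\kappa|\leq C_j\omega_1$. For the explicit example take $\kappa=1/r$. Let
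\[
g=\Omega^2\eta,\qquad\Omega=1+\epsilon x_2\kappa(\jp x),\qquad0<\epsilon<1 .
\]
For small $\epsilon$, this metric is close to $\eta$ in $S^0$ and $|\partial g|\leq\omega(\jp x)$. By conformal covariance, multiplication by $\Omega^{(n-1)/2}$ conjugates $P$ to $\tilde P=-(\Omega^{-1}\slashed\partial)^2$, where $\slashed\partial=\gamma^j\partial_j$. It suffices to show that each non-real $\lambda$ is an approximate eigenvalue of $\tilde P$ on $\cS$. We take $\Im\lambda>0$; otherwise reverse the signs of the phases below.

Let $x_\pm=(x_1\pm x_0)/\sqrt2$ and $\gamma^\pm=(\gamma^1\pm\gamma^0)/\sqrt2$. Then $(\gamma^\pm)^2=0$ and $\gamma^+\gamma^-+\gamma^-\gamma^+=2$. With $\mathcal L=\slashed\partial^2-\Omega^{-1}(\slashed\partial\Omega)\slashed\partial$, we have
\begin{equation}\label{wkb}
-\Omega^2e^{-ikx_-}(\tilde P-\lambda)e^{ikx_-}a=ik\big(2\partial_+-\Omega^{-1}(\slashed\partial\Omega)\gamma^-\big)a+\lambda\Omega^2a+\mathcal La .
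\end{equation}
Choose a constant spinor $\psi\neq0$ with $\gamma^+\psi=0$, so that $\gamma^+\gamma^-\psi=2\psi$. The transport operator in \eqref{wkb} annihilates
\[
a_0=\Omega\psi+\frac12\sum_{j\geq2}\Big(\int_{-k}^{x_+}\partial_j\Omega\,dx_+\Big)\gamma^j\gamma^-\psi .
\]
Write $x'=(x_-,x_2,\dots,x_{n-1})$ and $I(s)=\int_{-k}^s\kappa(\jp{s'})\,ds'$. Since $\partial^2\Omega\in S^{-2}$, the first and second derivatives of $a_0$ are bounded uniformly in $k$. For the same reason,
\[
a_0=\tfrac\epsilon2I(x_+)\gamma^2\gamma^-\psi+O_L(1)\qquad\text{on }|x'|\leq L .
\]
Put $m_k=I(0)$, which tends to infinity. Then $I(ks)=O(1)$ on $[-1,-\frac12]$, $I(ks)\geq m_k$ for $s\geq0$, and $I(ks)\leq2m_k+\log(2+|s|)$ for $s\geq-1$.

Take $a=\chi(x'/L)\vartheta(x_+/k)a_0$, where $\chi\neq0$ is a smooth bump supported in the unit ball. Here $\vartheta$ is smooth, vanishes for $s\leq-1$, and equals $e^{i\lambda s/2}$ for $s\geq-\frac12$. Then $a\in\cS$. For large $k$, $\|a\|\asymp m_kk^{1/2}L^{(n-1)/2}$, with constants independent of $L\geq1$. The right side of \eqref{wkb} equals
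\[
(2i\vartheta'+\lambda\vartheta)\chi a_0+\lambda(\Omega^2-1)a+\mathcal La .
\]
The first term has norm $O_L(k^{1/2})$. The second has norm $O_L(m_k)$, since $\Omega^2-1=O_L(\jp{x_+}^{-1})$ on the support. In the third, the terms with a derivative on $a_0$ or $\vartheta$ have norm $O_L(k^{1/2})$, and the others have norm at most $CL^{-1}\|a\|$. Letting first $k$ and then $L$ tend to infinity proves the claim.\qed

\section{Semi-classical construction of resonances}\label{s5}

\subsection{From quasimodes to eigenvalues}
Quasimodes of a non-self-adjoint operator need not be close to eigenvalues. They are so under the following compactness assumption.

\begin{lemma}\label{l:quasi}
Let $Z\subset\C$ be open and connected, and let $\zeta_0\in Z$. For $k\in\mathbb N$, let $T_k$ be a linear map of a pre-Hilbert space $\mathcal D_k$ into itself, and let $K_k:\mathcal D_k\to L^2(\R^d_X)$ be linear. Assume the following, with constants independent of $k$.
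\begin{enumerate}
\item[a)] For each $\zeta\in Z$, $\|u\|\leq C_\zeta(\|(T_k-\zeta)u\|+\|K_ku\|)$. For some $\zeta\in Z$ the last term can be omitted.
\item[b)] $\|\min(r_k,\jp X)K_ku\|+\|\min(r_k,\jp{D_X})K_ku\|\leq C(\|u\|+\|T_ku\|)$, where $1\leq r_k\to\infty$.
\item[c)] $\inf_{\|u\|=1}\|(T_k-\zeta_0)u\|\to0$.
\end{enumerate}
Let $\Delta\subset Z$ be a disc centered at $\zeta_0$. Then there are only finitely many $k$ such that $T_k-\zeta$ is bijective for all $\zeta\in\Delta$, with $(T_k-\zeta)^{-1}f$ holomorphic on $\Delta$ for every $f\in\mathcal D_k$.
\end{lemma}

\begin{proof}
Otherwise, fix a free ultrafilter on the set of these $k$. Let $\mathcal X$ and $\mathcal Y$ be the ultraproducts of the spaces $\mathcal D_k$, with the graph norms and the original norms respectively. These are the Banach spaces of bounded sequences modulo those tending to zero along the ultrafilter. The maps $T_k-\zeta$ induce an affine family of bounded operators $\mathcal T(\zeta):\mathcal X\to\mathcal Y$.

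By b), if $(u_k)$ is bounded in graph norm, then $(K_ku_k)$ is relatively compact in $L^2$. Its limit $Ku$ along the ultrafilter satisfies $\|\jp XKu\|+\|\jp{D_X}Ku\|\leq C\|u\|_{\mathcal X}$. So $K:\mathcal X\to L^2$ is compact. By a), each $\mathcal T(\zeta)$, $\zeta\in Z$, has closed range and finite-dimensional kernel, and one of them is injective.

The kernel dimension of an affine semi-Fredholm family is constant in a punctured neighborhood of each point \cite[Thm.~IV.5.31]{Kb}. Hence $\mathcal T(\zeta)$ is injective outside a discrete subset of $Z$. Choose a circle in $\Delta$, centered at $\zeta_0$, which avoids that subset. By compactness of the circle, there is $C$ such that $\|u\|\leq C\|(T_k-\zeta)u\|$ on the circle for infinitely many of our $k$. The maximum principle extends this bound to $\zeta_0$, contradicting c).
\end{proof}

\subsection{Gauge fields and proof of Theorem \ref{main3}(2)}
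Let $\phi\in C_c^\infty(\R^n;[0,1])$ satisfy $\phi^2=1-|x|^2$ near zero and $\phi<1$ away from zero. Put $\phi_h(x)=\phi(hx)$. With the Pauli matrices $\sigma_j$, take $\ba=\phi_h(\sigma_1dx_0+\sigma_2dx_1)$. Then
\[
P-2i=P_0+2\phi_hL-iE+h\,r(hx),\qquad L=\sigma_1D_0-\sigma_2D_1,\quad E=2-2\phi_h^2J .
\]
Here $J=\gamma^0\gamma^1\sigma_3$, and $r\in C_c^\infty$ is linear in $d\phi$, so $r(0)=0$. We have $J=J^*=J^{-1}$, $JL=-LJ$ and $L^2=D_0^2+D_1^2$. Also $1-J\leq E\leq4$ and $E\geq2(1-\phi_h^2)$. We apply Lemma \ref{l:quasi} to $\cP_h=h^{-1}(P-2i)$ on $\cS$, with $h=1/k$, $Z=\C$, and $K_k$ the unitary rescaling $X=h^{1/2}x$.

\step1 Put $\cE=h(\|u\|+\|\cP_hu\|)^2$. Since $\Im\cP_h\leq C$, condition a) holds. Moreover $(Eu,u)\leq C\cE$, so
\begin{equation}\label{g1}
\|Eu\|^2+\|(1-J)u\|^2+\|(1-\phi_h)u\|^2+\|\min(1,h|x|)u\|^2\leq C\cE .
\end{equation}
Below we use that the commutator of $\phi_h$ with a Lipschitz Fourier multiplier has norm $O(h)$.

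Let $w=L\jp L^{-1}u$. Then $(1+J)w=L\jp L^{-1}(1-J)u$, so $\|w+\phi_hJw\|^2\leq C\cE$. The operator $G=iJL\jp L^{-2}$ is symmetric and commutes with $P_0$. Therefore
\[
\Im((P-2i)u,Gu)=-2(\phi_hJw,w)-\Re(Eu,Gu)+O(\cE)=2\|w\|^2+O(\cE+\cE^{1/2}\|w\|).
\]
The left side is $O(\cE)$, so $\|w\|^2\leq C\cE$.

Next let $D'=(D_2,\dots,D_{n-1})$, $F=\jp L^{-1}\jp{D'}^{-1}$ and $F'=\phi_h\jp LF^2$. As $F'$ is bounded and commutes with $J$,
\[
2(\phi_hLu,F^2u)=((1-J)u,F'w)+(w,F'(1-J)u)+O(\cE)=O(\cE).
\]
Also $\Im(Eu,F^2u)=O(\cE)$ and $|((D_1^2-D_0^2)Fu,Fu)|\leq\|w\|^2$. The real part of $((P-2i)u,F^2u)$ thus gives $\|D'Fu\|^2\leq C\cE$. Together with the bound on $w$, this yields $\|\min(1,|D|)u\|^2\leq C\cE$. With \eqref{g1}, we obtain b) for $r_k=h^{-1/2}$.

\step2 We now work in the variable $X$, to which $P_0$ and $L$ refer. Let $u_0\in\cS$ satisfy $Ju_0=u_0$. By dominated convergence,
\[
\cP_h\big(u_0+\tfrac{h^{1/2}}{2i}Lu_0\big)\to(P_0-iL^2-2i|X|^2)u_0=\sum_j(c_jD_{X_j}^2-2iX_j^2)u_0\quad\text{in }L^2,
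\]
where $c_0=-1-i$, $c_1=1-i$, and $c_j=1$ for $j\geq2$. Each $-2i/c_j$ has a square root $a_j$ with $\Re a_j>0$. The Gaussian $\exp(-\frac12\sum a_jX_j^2)$, times a constant vector fixed by $J$, gives c) with $\zeta_0=\sum c_ja_j$.

By Lemma \ref{l:quasi} and Theorem \ref{t:large}, $P$ has an eigenvalue $2i+h\zeta_0+o(h)$. Fix $h$ small enough that it is not real. Replacing $\ba_j(x)$ by $s\ba_j(sx)$ multiplies the eigenvalue by $s^2$. These connections tend to zero in $S^{-1+\delta}$ as $s\to0$.\qed

\subsection{Closed spacelike geodesics and proof of Theorem \ref{main3}(3)}\mbox{}

\step1 We define the metric. Write $t=x_0$, $(x_1,x_2)=(r\cos\theta,r\sin\theta)$ and $y=(r-\frac14,x_3,\dots,x_{n-1})\in\R^{n-2}$. Let $\epsilon>0$ be small and $\mu=\epsilon/4$. Let $\vartheta=\vartheta_0(\mu^2t^2+|y|^2)$, where $\vartheta_0$ is smooth, non-increasing, equal to one near zero, and zero on $[\frac1{100},\infty)$. Set
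\begin{gather*}
V_0=(\mu t+\epsilon y_1)^2+|y|^2,\qquad V=\vartheta V_0+(1-\vartheta)(r^{-2}-1),\qquad\beta=\epsilon y_1\vartheta,\\
g=-dt^2+|dy|^2+(1+V)^{-1}(d\theta+\beta\,dt)^2 .
\end{gather*}
Then $g=\eta$ off the compact set $\supp\vartheta$, and $g^{-1}(dt,dt)=-1$. Causal curves have bounded coordinate velocity, so the level sets of $t$ are Cauchy surfaces. In particular no null geodesic is trapped. The circle $t=0$, $y=0$ is a closed spacelike geodesic.

Fix $\chi(y)\in[0,1]$, equal to one near $|y|\leq\frac1{10}$ and supported in $|y|\leq\frac18$. For $y\in\supp\chi$ we have $V\asymp\min(1,t^2+|y|^2)$. On $\supp\vartheta$ we have $V_0\leq r^{-2}-1$. Since $t\partial_t\vartheta\leq0$ and $t\partial_tV_0\geq-\epsilon^2y_1^2$, it follows that
\begin{equation}\label{m1}
t\partial_tV\geq-\epsilon^2\chi^2V,\qquad|\beta|+|t\partial_t\beta|\leq C_0\epsilon\chi V^{1/2},
\end{equation}
with $C_0$ independent of $\epsilon$. Also $|(t\partial_t)^jV|+|(t\partial_t)^j\beta|^2\leq C_j\chi^2V$ for $j\geq1$.

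\step2 We separate the angle. Use the frame $e_0=\partial_t-\beta\partial_\theta$, $e_i=\partial_{y_i}$, $e_\theta=(1+V)^{1/2}\partial_\theta$. Rotating $(e_1,e_\theta)$ by $-\theta$ gives a global frame which is Cartesian off $\supp\vartheta$, so Theorem \ref{t:large} applies.

In the rotating frame spinors are antiperiodic in $\theta$. For $k\in\mathbb N+\frac12$, the Schwartz spinors proportional to $e^{ik\theta}$ form a space $\cS_k$ which is preserved by $P$ and its resolvent. Multiplication by $(1+V)^{-1/4}$ identifies $\cS_k$ with a subspace of $L^2(dt\,dy)$. By the computation leading to \eqref{b}, on this subspace
\[
P=-(D_t-k\beta)^2+|D_y|^2+k^2(1+V)+kr^{-2}M_0+b'\cdot D_{t,y}+kb''+c' .
\]
Here $M_0$ is the constant Hermitian matrix which occurs for the flat metric. The coefficients $b',b'',c'$ are smooth, independent of $k$, and supported in $\supp\vartheta$.

At $(t,y)=0$, the matrix $B_0=r^{-2}M_0+b''$ equals $-2i\Gamma(e_\theta)$. The only non-zero bracket of the frame there is $[e_0,e_1]=\epsilon e_\theta$. Koszul's formula gives $g(\nabla_{e_\theta}e_0,e_1)=-\epsilon/2$, hence $\Gamma(e_\theta)=\pm\frac\epsilon4\gamma^0\gamma^1$. As $\gamma^0\gamma^1$ has both eigenvalues $\pm1$, there is $\psi\neq0$ with $B_0\psi=\frac{i\epsilon}2\psi$.

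Rescale by $X=(X_0,Y)=k^{1/2}(t,y)$. Write $D_0=D_{X_0}$, $\beta_k=k^{1/2}\beta$ and $V_k=kV$. Then $\cP_k:=k^{-1}(P-k^2)=H_k+\cB_k$, where
\[
H_k=-(D_0-\beta_k)^2+|D_Y|^2+V_k+r^{-2}M_0,\qquad\cB_k=k^{-1/2}b'\cdot D_X+b''+k^{-1}c' .
\]
The operator $H_k$ is symmetric.

\step3 We prove a weighted estimate. Take $A=-\frac12(X_0D_0+D_0X_0)$, which commutes with $\chi$. Let $\cG$ be the completion of $\cS_k$ in the norm
\[
\|v\|_\cG^2=\|v\|^2+\|D_0v\|^2+\|D_Y\chi v\|^2+\|V_k^{1/2}\chi v\|^2 .
\]
We compute
\[
(i[H_k,A]v,v)=2\Re\big((D_0-\beta_k)v,(D_0+t\partial_t\beta_k)v\big)+\big((t\partial_tV_k)v,v\big).
\]
By \eqref{m1}, we can fix $\epsilon$ so small that
\begin{equation}\label{m2}
(i[H_k,A]v,v)+(H_k\chi v,\chi v)\geq\tfrac12\|v\|_\cG^2-C\|v\|^2 .
\end{equation}

The space $\cG$ is admissible uniformly in $k$. The flat spatial part of $H_k$ is self-adjoint and acts only in $Y$, so it commutes with $W$ and $\Lambda$. The rest of $H_k$ is smooth from $\cG$ to $\cG^*$, and its seminorms $|\cdot|_m$ are bounded uniformly in $k$ by Step 1. On $\supp\vartheta$ we have $|X_0|\leq C\min(k^{1/2},V_k^{1/2})$. Hence $\cB_k$ and $X_0\cB_k$ are bounded from $\cG$ to $L^2$, and $A\cB_k$ is bounded from $\cG$ to $\cG^*$. These bounds are uniform in $k$, and so are those for each iterated commutator with $A$.

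Let $Z=\{|\Re\zeta|<n,\ \Im\zeta>\mu/2\}$. For $\zeta\in Z$ and $u\in\cS_k$, put $f=(\cP_k-\zeta)u$, $v=Wu$ and $\tilde v=\Lambda^{-1/2}v$. Until $\sigma$ and $R$ are fixed, $C$ is independent of $k,\zeta,\sigma,R$, and $R$ is large depending on $\sigma$. Take the imaginary part of $(Wf,v)$. Apply \eqref{w2} to $H_k$, and \eqref{w3} with \eqref{w1} to $\cB_k=\chi\cB_k$. This gives
\[
\Im\zeta\|v\|^2+\sigma(i[H_k,A]\tilde v,\tilde v)\leq\|Wf\|\|v\|+C\|\tilde v\|_\cG^2+CR\|\tilde v\|_\cG\|\chi\tilde v\| .
\]
Next take the real part of $(\Lambda^{-1/2}Wf,\chi^2\tilde v)$. By \eqref{w1},
\[
(H_k\chi\tilde v,\chi\tilde v)\leq\|Wf\|\|v\|+C_\sigma R^{-1}\|\tilde v\|_\cG^2+C\|\tilde v\|_\cG\|\tilde v\| .
\]
Add $\sigma$ times the second inequality to the first, and use \eqref{m2} and $\|\tilde v\|\leq R^{-1/2}\|v\|$. Fix first $\sigma\geq1$ large and then $R$ large. We obtain
\begin{equation}\label{m3}
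\Im\zeta\|v\|^2+\|\tilde v\|_\cG^2\leq C\big(\|Wf\|\|v\|+\|\chi\tilde v\|^2\big).
\end{equation}
Give $\mathcal D_k=\cS_k$ the norm $\|Wu\|$, and put $K_ku=\chi\tilde v$, so that $\|K_ku\|\leq\|v\|$. Then \eqref{m3} gives a) of Lemma \ref{l:quasi}, the last term being absorbed for large $\Im\zeta$. It also gives b), with $r_k=k^{1/2}$.

\step4 We construct quasimodes. For $u\in C_c^\infty(\R^{n-1}_X)$ we have $u\in\cS_k$ for large $k$, and $\cP_ku\to\cP_\infty u$ in $C_c^\infty$, where
\[
\cP_\infty=-(D_0-\epsilon Y_1)^2+|D_Y|^2+(\mu X_0+\epsilon Y_1)^2+|Y|^2+B_0 .
\]
The function $u_\infty=e^{-i\mu X_0^2/2-|Y|^2/2}\psi$ solves $\cP_\infty u_\infty=\zeta_0u_\infty$, with
\[
\zeta_0=n-2-i\mu+\tfrac{i\epsilon}2=n-2+i\mu\in Z .
\]
Let $u_j=\phi(|X_0|-j)u_\infty$, where $\phi\geq0$ is smooth, equals one on $(-\infty,0]$, and vanishes on $[1,\infty)$. Then $\|Wu_j\|\geq|(u_j,u_1)|/\|W^{-1}u_1\|$ is bounded below.

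The error $f_j=(\cP_\infty-\zeta_0)u_j$ is $e^{-i\mu X_0^2/2}$ times a function supported in $j\leq|X_0|\leq j+1$. This function and each of its derivatives have norm $O(j)$. Since $e^{i\mu X_0^2/2}Ae^{-i\mu X_0^2/2}=A+\mu X_0^2$, we get $\|(A-\mu j^2)^lf_j\|\leq C_lj^{l+1}$. For $l\geq\sigma$, splitting the spectrum of $A$ at $|A-\mu j^2|=\mu j^2/2$ gives
\[
W\leq Cj^{-2\sigma}+C_lj^{2\sigma-2l}|A-\mu j^2|^l .
\]
So $\|Wf_j\|\leq C_l(j^{1-2\sigma}+j^{1+2\sigma-l})$, which tends to zero if $l>2\sigma+1$. The map $W:\cS\to L^2$ is continuous, so approximating $u_j$ by test functions proves c).

By Lemma \ref{l:quasi} and Theorem \ref{t:large}, for every disc $\Delta\subset Z$ centered at $\zeta_0$ and all large $k$, the operator $P$ has an eigenvalue in $k^2+k\Delta$. This proves Theorem \ref{main3}(3).\qed

\begin{thebibliography}{99}

\bibitem{BdL} K.~Boyadzhiev and R.~deLaubenfels. Spectral theorem for unbounded strongly continuous groups on a Hilbert space. \emph{Proc. Amer. Math. Soc.}, 120:127--136, 1994.

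\bibitem{CC} A.~H. Chamseddine and A.~Connes. The spectral action principle. \emph{Commun. Math. Phys.}, 186:731--750, 1997.

\bibitem{DVW} N.~V. Dang, A.~Vasy, and M.~Wrochna. Dirac operators and local invariants on perturbations of Minkowski space. \emph{arXiv:2412.12714}, 2024.

\bibitem{DW} N.~V. Dang and M.~Wrochna. Complex powers of the wave operator and the spectral action on Lorentzian scattering spaces. \emph{J. Eur. Math. Soc.}; arXiv:2012.00712.

\bibitem{DS} J.~Derezi\'nski and D.~Siemssen. Feynman propagators on static spacetimes. \emph{Rev. Math. Phys.}, 30:1850006, 2018.

\bibitem{Doi} S.~Doi. Remarks on the Cauchy problem for Schr\"odinger-type equations. \emph{Commun. Partial Differ. Equations}, 21:163--178, 1996.

\bibitem{Ge} C.~G\'erard. A proof of the abstract limiting absorption principle by energy estimates. \emph{J. Funct. Anal.}, 254:2707--2724, 2008.

\bibitem{H} L.~H\"ormander. \emph{The Analysis of Linear Partial Differential Operators III}. Springer, 1985.

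\bibitem{JMS} Q.~Jia, M.~Molodyk, and E.~Sussman. The essential self-adjointness of the wave operator on radiative spacetimes. \emph{arXiv:2412.03828}, 2024.

\bibitem{Ka} T.~Kato. Wave operators and similarity for some non-selfadjoint operators. \emph{Math. Ann.}, 162:258--279, 1966.

\bibitem{Kb} T.~Kato. \emph{Perturbation Theory for Linear Operators}. Springer, second edition, 1976.

\bibitem{KPRV} C.~E. Kenig, G.~Ponce, C.~Rolvung, and L.~Vega. Variable coefficient Schr\"odinger flows for ultrahyperbolic operators. \emph{Adv. Math.}, 196:373--486, 2005.

\bibitem{Me} R.~Melrose. Spectral and scattering theory for the Laplacian on asymptotically Euclidian spaces. In \emph{Spectral and Scattering Theory}. Dekker, 1994.

\bibitem{Miz} S.~Mizohata. \emph{On the Cauchy Problem}. Academic Press, 1985.

\bibitem{Mi} H.~Mizutani. Limiting absorption principle and absence of eigenvalues for massless Klein--Gordon operators on perturbations of the Minkowski spacetime. \emph{arXiv:2312.15675}.

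\bibitem{NT} S.~Nakamura and K.~Taira. Essential self-adjointness of real principal type operators. \emph{Ann. Henri Lebesgue}, 4:1035--1059, 2021.

\bibitem{SK} A.~Sadat Kyaee. The pseudo-Riemannian spectral zeta function density on scattering manifolds. \emph{arXiv:2610.05528}, 2026.

\bibitem{Sj} J.~Sj\"ostrand. Semiclassical resonances generated by non-degenerate critical points. In \emph{Lecture Notes in Math.} 1256, pages 402--429. Springer, 1987.

\bibitem{SN} B.~Sz.-Nagy. On uniformly bounded linear transformations in Hilbert space. \emph{Acta Sci. Math. (Szeged)}, 11:152--157, 1947.

\bibitem{Ta} K.~Taira. Limiting absorption principle and equivalence of Feynman propagators on asymptotically Minkowski spacetimes. \emph{Commun. Math. Phys.}, 388:625--655, 2021.

\bibitem{TZ} S.-H. Tang and M.~Zworski. From quasimodes to resonances. \emph{Math. Res. Lett.}, 5:261--272, 1998.

\bibitem{V} A.~Vasy. Essential self-adjointness of the wave operator and the limiting absorption principle on Lorentzian scattering spaces. \emph{J. Spectr. Theory}, 10:439--461, 2020.

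\end{thebibliography}

\end{document}
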